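\documentclass[11pt]{article}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{theoreme}{Th\'eor\`eme}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{A construction by hand of Demb\'el\'e's non-solvable extension of $\Q$}
\author{Claude}
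\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without machine computation, Demb\'el\'e's theorem that $\Q$ has a Galois extension with group $\SL_2(\F_{2^8})^2\cdot 8$ in which no odd prime ramifies. The computation of a $57$-dimensional Hecke module is replaced by the symmetry of a graph with nine vertices, three explicit eigenvectors, and a quartic residue symbol modulo $89$.
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous red\'emontrons sans ordinateur le th\'eor\`eme de Demb\'el\'e selon lequel $\Q$ poss\`ede une extension galoisienne de groupe $\SL_2(\F_{2^8})^2\cdot 8$ o\`u aucun nombre premier impair ne se ramifie. Le calcul d'un module de Hecke de dimension $57$ est remplac\'e par la sym\'etrie d'un graphe \`a neuf sommets, trois vecteurs propres explicites et un symbole quartique modulo $89$.
\end{abstract}
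\end{otherlanguage}

\section*{\bf Version fran\c{c}aise abr\'eg\'ee}

Posons $F=\Q(\zeta_{32})^+$. Le cas $p=2$ d'une conjecture de Gross~\cite{gross} r\'esulte de l'\'enonc\'e suivant, obtenu dans~\cite{dembele} \`a l'aide de Magma.

\begin{theoreme}
Le corps $F$ admet deux extensions distinctes de groupe $\SL_2(\F_{2^8})$, non ramifi\'ees hors de $2$ et conjugu\'ees sur $\Q$. Chacune est galoisienne sur $\Q(\sqrt2)$, de groupe $\SL_2(\F_{2^8})\cdot4$.
\end{theoreme}

Nous en donnons une preuve v\'erifiable \`a la main. Une descente \`a $\Q(\zeta_{16})^+$ d\'ecrit le graphe des ordres maximaux des quaternions de Hamilton sur $F$, et l'on y voit une forme propre dont la valeur propre en $2$ est le nombre d'or. Trois r\'esolvantes de Lagrange et la loi de r\'eciprocit\'e sur $\Q(\sqrt5)$ montrent ensuite que ses valeurs propres modulo $2$ engendrent $\F_{2^8}$.

\section{\bf Introduction}

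In this paper, we give a computer-free proof of the theorem by which Demb\'el\'e~\cite{dembele} established the case $p=2$ of the following conjecture of Gross~\cite{gross}.

\begin{conj}
Every prime $p$ is the only ramified prime of some finite non-solvable Galois extension of $\Q$.
\end{conj}

When $p\ge11$, classical cusp forms of level $1$ supply such fields, as Serre~\cite{serre-cong} observed. For $p=2$, Demb\'el\'e followed a suggestion of Gross and turned to Hilbert modular forms over $F=\Q(\zeta_{32})^+$. The primes $3$, $5$ and $7$ were later treated in a similar way~\cite{dgv,dieulefait}.

The proof in~\cite{dembele} rests on a Magma computation of the $57$-dimensional space of cusp forms of level $1$ and weight $2$ over $F$, with its Hecke operators above $2$, $31$ and $97$. The existence of the eigenform, its residue field, its Galois symmetries and the size of the image are all read from the output. Further computation showed that its coefficient field is cyclic over $\Q(\sqrt5)$, ramified at primes above $5$, $89$ and $661$; see~\cite{dv} and~\cite[\S7]{cd}. The underlying graph of quaternion orders has also been computed in Magma, by Ingalls, Jordan, Keeton, Logan and Zaytman~\cite{ijklz}. We know of no earlier proof that avoids the machine. These computations guided us, but none of their results is used below.

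We keep Demb\'el\'e's field and his eigenform, and replace the computation by two observations. First, the Brandt graph of level $31$ over $\Q(\zeta_{16})^+$ has only nine vertices after subdivision. It maps to the graph over $F$, and its Atkin--Lehner symmetry determines the part of that graph which local arguments do not reach. The eigenform can then be seen directly. Second, we never need an individual eigenvalue at an odd prime. The absolute values of three Lagrange resolvents suffice, and these are obtained from the lengths of three eigenvectors. Thus there are no ideal classes to enumerate, no lattice points to count, and no mass or trace formula. The numerical work is contained in Table~\ref{table}.

The map in the first observation imitates the modular curves on Hilbert modular surfaces of Hirzebruch and Zagier~\cite{hz}. Our description of the first layers of the graph is related to the amalgam of Radin and Sadun~\cite{rs}, as used in~\cite{ijklz}. The fact that Galois fixes more than the rational subtree in a wildly ramified extension is classical~\cite{tits}. Besides class field theory and the basic arithmetic of quaternion algebras~\cite{vigneras}, the construction uses theorems of Jacquet--Langlands, Wiles and Dickson, which we state where they are needed.

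\section{\bf A construction of the extension by hand}

Let $\beta=2\cos(\pi/16)$ and $F=\Q(\beta)$. Let $\sigma$ generate $\Gal(F/\Q)\cong\Z/8\Z$, and put $\tau=\sigma^4$. Then $\tau\beta=-\beta$, and the fixed field of $\tau$ is $F_0=\Q(\zeta_{16})^+$. We have $(2)=\p^8$ with $\p=(\beta)$. The prime $31$ splits completely in $F$, and we fix a prime $\q$ above it. Write $\p_0,\q_0$ for the primes of $F_0$ below $\p,\q$. Both $F$ and $F_0$ have narrow class number one, since their quadratic extensions $\Q(\zeta_{32})$ and $\Q(\zeta_{16})$ are ramified above $2$ and have class number one~\cite[Chap.~11]{washington}.

\begin{thm}[Demb\'el\'e]\label{main}
The field $F$ has two distinct Galois extensions $E$ and $E'$ with group $\SL_2(\F_{2^8})$, unramified at every finite prime other than $\p$. Each is Galois over $\Q(\sqrt2)$ with group $\SL_2(\F_{2^8})\cdot4$, and $\Gal(\Q(\sqrt2)/\Q)$ exchanges them.
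\end{thm}

\subsection*{Maximal orders}

Let $\HH$ and $\HH_0$ be the Hamilton quaternions over $F$ and $F_0$, with basis $1,\qi,\qj,\qk$. They are split at all finite places. Put $G=\HH^\times/F^\times$ and $G_0=\HH_0^\times/F_0^\times$. The group $\Gal(F/\Q)$ acts on $\HH$ through the coefficients, and $G_0=G^\tau$ by Hilbert's Theorem 90.

Let $X$ be the finite set of conjugacy classes of maximal orders of $\HH$. Since the narrow class numbers are one, we have two standard facts.
\begin{itemize}
\item The stabilizer in $G$ of a maximal order is its group of elements of norm $1$, modulo $\pm1$. It is a finite subgroup of $\mathrm{SO}(3)$, whose order is the \emph{weight} $w_x$ of the class $x$.
\item (Strong approximation.) Given a prime $\fl$, any two maximal orders have conjugates that agree away from $\fl$. The same holds in $\HH_0$.
\end{itemize}
A maximal order has $\mathrm N\fl+1$ neighbours in the Bruhat--Tits tree at $\fl$. For each $\fl$, this makes $X$ a connected graph. Summing over $\fl$-neighbours defines the Hecke operator $T_\fl$ on functions on $X$. These operators commute and are self-adjoint for $\|g\|^2=\sum_x|g(x)|^2/w_x$. In particular, adjacency multiplicities between classes of weight $1$ are symmetric. Unless a prime is named, \emph{neighbour} means one of the three $\p$-neighbours.

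Let $\Lambda=\OO_F[\frac12][\qi,\qj]$, let $\Gamma\subset G$ be its stabilizer, and put $\Gamma_0=\Gamma\cap G_0$. We identify the tree $\TT$ at $\p$ with the set of maximal orders $\OO$ such that $\OO[\frac12]=\Lambda$. Then $X=\Gamma\backslash\TT$. Since $F/F_0$ is ramified at $\p$, the tree of $\HH_0$ at $\p_0$ embeds in $\TT$ with every edge cut in two. Call its image $\TT_0$, and call the added vertices \emph{midpoints}.

Split $\HH_0$ at $\p_0$, and represent the vertices of $\TT$ by discs $z_0+\beta z_1+\p^n$ with $z_0,z_1\in F_{0,\p_0}$. Such a disc is at distance $\max(0,n-v_\p(\beta z_1))$ from $\TT_0$, and $\tau$ translates it by $-2\beta z_1$. Hence
\begin{equation}\label{tube}
\text{$\tau$ fixes exactly the vertices within distance $8$ of $\TT_0$.}
\end{equation}

Let $\xi=\cos(\pi/16)+\qi\sin(\pi/16)$, a root of unity of order $32$. The extension $F_\p(\xi)/F_\p$ is ramified, so its uniformizer $1+\xi\in\Gamma$ reverses an edge of $\TT$. Let $m$ be the centre of that edge. Viewing vertices as lattices in $F_\p(\xi)$, one has the usual description of the vertices containing the order of conductor $\p^n$: they are those within distance $n+\frac12$ of $m$. For $r=1,2,4,8$, the conductor of $\OO_F[\xi^r]$ is generated by $(\xi^r-\xi^{-r})/(\xi-\xi^{-1})$, so it is $\p^{r-1}$. Thus
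\begin{equation}\label{balls}
\text{the fixed sets of $\xi,\ \xi^2,\ \xi^4,\ \xi^8=\qi$ are the balls about $m$ of radii $\tfrac12,\ \tfrac32,\ \tfrac72,\ \tfrac{15}2$.}
\end{equation}

The elements $\xi^4$ and $\omega=\frac12(-1+\qi+\qj+\qk)$ generate an octahedral group $S_4\subset\Gamma_0$, which fixes a vertex $s$. As $t^2+t+1$ is irreducible over $\F_2$, an element of order $3$ fixing a vertex permutes its neighbours cyclically. So any octahedral stabilizer acts on the three neighbours as $S_3$, and its elements of order $4$ act as transpositions. By \eqref{balls}, $s$ is at distance $\frac72$ from $m$. Let $x_0,x_1,x_2,s$ be the path from $m$ to $s$. It is fixed by $\qj$, and the list of finite subgroups of $\mathrm{SO}(3)$ now gives the stabilizers
\[
\Gamma_{x_0}=\langle\xi,\qj\rangle,\qquad \Gamma_{x_1}=\langle\xi^2,\qj\rangle,\qquad
\Delta:=\Gamma_{x_2}=\langle\xi^4,\qj\rangle,\qquad \Gamma_s=S_4,
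\]
of orders $32,16,8,24$. They lie in $\Gamma_0$, since $\beta\xi=1+\xi^2\in\HH_0$.

The element $\omega$ fixes a vertex of the tree of $\HH_0$, which can only be $s$. The path $x_0x_1x_2s$ lies between $s$ and $\xi s$, hence in $\TT_0$, and its midpoints are $x_0$ and $x_2$. At each of its vertices, the stabilizer moves every incident edge of $\TT_0$ into the path. So the path is a fundamental domain for $\Gamma_0$ on $\TT_0$. The neighbour of $x_0$ outside $\TT_0$ is $(1+\xi)x_0$.

Let $x_3$ be the neighbour of $x_2$ outside $\TT_0$, and let $\BB$ be the branch consisting of $x_3$ and all vertices beyond it. The \emph{parent} of a vertex of $\BB$ is its neighbour towards $x_2$. The \emph{depth} of a class is its distance from $x_0$ in $X$. Since $\sigma$ preserves $\Z[\xi]$, it fixes the class $x_0$ and preserves depth.

\begin{lem}\label{top}
The classes of depth at most $10$ are, without repetition, $x_0,x_1,x_2,s$ and the $\Delta$-orbits of vertices of $\BB$ at distance $n\le10$ from $x_0$. All are fixed by $\tau$. The latter have depth $n$ and are distributed as follows.
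\[
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&9&10\\\hline
\text{number}&1&1&2&2&4&4&8&16\\
\text{weight}&8&4&4&2&2&1&1&1\text{ or }3
\end{array}
\]
In particular, $x_0$ is the only class of depth at most $9$ that is its own neighbour.
\end{lem}

\begin{proof}
The five involutions of $\Delta$ are conjugate to $\qi$ in $\Gamma$. Their fixed balls have centres $m$, $\omega^{\pm1}m$ and $\xi^2\omega^{\pm1}m$. These lie outside $\BB$, at distances $\frac52$, $\frac92$ and $\frac{13}2$ from $x_2$. So the involutions fix the vertices of $\BB$ with $n\le7$, $n\le5$ and $n\le3$ respectively, while $\xi^{\pm4}$ fixes only $x_3$. The stabilizers in $\Delta$ therefore have orders $8,4,4,2,2,1,1,1$. There are $2^{n-3}$ vertices for each $n$, which gives the numbers of orbits. It remains to compare $\Delta$ with $\Gamma$.

Suppose that $\gamma\in\Gamma$ takes $v$ to $v'$, both in $\BB$ with $n\le9$. We claim that $\gamma$ takes parent to parent. By induction on the larger value of $n$, we may assume that the stabilizers of both parents lie in $\Delta$. Let $N\subset\Gamma$ be the subgroup fixing all neighbours of $v$, so that $N$ and $\gamma N\gamma^{-1}$ lie in $\Delta$. If $N$ contains an involution $u$, then $\gamma$ takes the centre of the fixed ball of $u$ to that of $\gamma u\gamma^{-1}$. If $N=1$, then $\gamma^{-1}\tau\gamma\tau$, which lies in $N$ by \eqref{tube}, is trivial, so $\gamma\in\Gamma_0$ preserves $\TT_0$. In both cases $\gamma$ takes a point outside $\BB$ to a point outside $\BB$, and the claim follows.

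This gives the weights for $n\le9$. None of these vertices is equivalent to $x_0$, $x_1$, $x_2$ or $s$: compare weights, and note that $x_3$ has no neighbour of weight $16$. Iterating the claim therefore gives $\gamma x_2=x_2$, that is, $\gamma\in\Delta$.

Now let $v$ have $n=10$. Its parent has stabilizer $\langle\tau\rangle$ in $\Gamma\rtimes\langle\tau\rangle$, and $\tau$ exchanges its other two neighbours. So the stabilizer of $v$ in that group is $\langle\tau\rangle$ or $S_3$. Thus $v$ has weight $1$ or $3$, and every involution fixing $v$ is $\Gamma_v$-conjugate to $\tau$. If $\gamma v$ is a vertex of $\BB$ with $n\le10$, apply this to $\gamma^{-1}\tau\gamma$. After changing $\gamma$ by an element of $\Gamma_v$, we get $\gamma\in\Gamma_0$. Then $\gamma$ fixes $x_2$, the point of $\TT_0$ nearest to both vertices, so $\gamma\in\Delta$.

We have now listed the neighbours of every class with $n\le9$, which proves the assertions about depth.
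\end{proof}

\begin{lem}\label{descent}
Let $\theta$ be a ring automorphism of $\HH$ of order $2$ inducing $\tau$ on $F$. If $\theta$ preserves a maximal order $\OO$ and moves one of its neighbours, then the class of $\OO$ has depth $10$ or depth at most $7$.
\end{lem}

\begin{proof}
The quaternion algebra $\HH^\theta$ over $F_0$ is ramified at the four real places. As $F/F_0$ is unramified at odd primes, $\OO[\frac12]$ descends to an Azumaya order in $\HH^\theta$. So $\HH^\theta$ is split at the odd primes, and at $\p_0$ by parity. Hence $\HH^\theta\cong\HH_0$, and by strong approximation the isomorphism can be chosen to take $\OO[\frac12]^\theta$ to $\Lambda^\tau$. By Skolem--Noether, we may thus assume that $\theta=\tau$ and $\OO\in\TT$.

By \eqref{tube}, $\OO$ is at distance $8$ from $\TT_0$. Its nearest point in $\TT_0$ is a midpoint, which we may take to be $x_2$ or $x_0$. In the first case the depth is $10$. In the second, $\OO$ is at distance $7$ from $(1+\xi)x_0$.
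\end{proof}

\subsection*{A graph with nine vertices}

\begin{prop}\label{bottom}
The classes of depth $10$ form four $\sigma$-orbits of length $4$, with representatives $A,B,C,D$. The deeper classes form two orbits of length $8$, with representatives $P,Q$. The class $A$ has weight $3$, and the other five have weight $1$. Their neighbours are
\[
\begin{array}{lll}
A:\ V,V,V,\qquad&C:\ C^*,Q,\tau Q,\qquad&P:\ P,B,Q,\\
B:\ V,P,\tau P,\qquad&D:\ D^*,Q,\tau Q,\qquad&Q:\ P,C,D,
\end{array}
\]
where $V,C^*,D^*$ have depth $9$. All $32$ of the $\q$-neighbours of $x_0$ belong to the class $P$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of triples $(v,\Lambda_1,\Lambda_2)$, where $v$ is a vertex of $\TT_0$ and $\Lambda_1,\Lambda_2$ are $\q_0$-neighbouring maximal $\OO_{F_0}[\frac12]$-orders of $\HH_0$. It is a union of copies of $\TT_0$, and $G_0$ acts on it. To a triple we attach the maximal order of $\HH$ given by $v$ at $\p$, by $\Lambda_2$ at $\q$, and by $\Lambda_1$ elsewhere. This respects adjacency, and the action of $\tau$ on orders corresponds to exchanging $\Lambda_1$ and $\Lambda_2$.

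By strong approximation, $G_0\backslash\Omega=\Gamma_0\backslash(\TT_0\times\mathbb P^1(\F_{31}))$. Modulo $31$, the number $-1$ is a non-square and $-3$ is a square. So in a vertex stabilizer, an involution fixes no point of $\mathbb P^1(\F_{31})$, and an element of order $3$ fixes two. Hence $\Gamma_{x_0},\Gamma_{x_1},\Gamma_{x_2}$ act freely, with $1,2,4$ orbits, and $\Gamma_s$ has two orbits, of lengths $8$ and $24$. Edges are given by inclusion of orbits. Therefore $G_0\backslash\Omega$ is the union of the paths $AVB$, $BPQ$, $BP'Q'$, $QCQ'$ and $QDQ'$:
\[
\xymatrix@R=8pt@C=16pt{
&&&P\ar@{-}[rr]&&Q\ar@{-}[dl]\ar@{-}[dr]\\
A\ar@{-}[r]&V\ar@{-}[r]&B\ar@{-}[ur]\ar@{-}[dr]&&C&&D\\
&&&P'\ar@{-}[rr]&&Q'\ar@{-}[ul]\ar@{-}[ur]}
\]
Here $P$ lies over $x_0$; $B,Q$ over $x_1$; $V,P',C,D$ over $x_2$; and $A,Q'$ over $s$. The stabilizers in $G_0$ are trivial, except for one of order $3$ at $A$.

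We show that $\tau$ acts as the reflection in the horizontal axis. It necessarily fixes $A,V,B$. Let $\nu$ be a totally positive generator of $\p_0\q_0$. Every CM extension of $F_0$ embeds in $\HH_0$, so there is $\alpha\in\HH_0$ with $\alpha^2=-\nu$. It reverses an edge of the tree of $\HH_0$, with midpoint $v$ say. If $\Lambda_1$ contains $\alpha$, then $\alpha\tau$ fixes the triple $(v,\Lambda_1,\alpha\Lambda_1\alpha^{-1})$ and exchanges its two neighbours in $\Omega$. In the picture, such a vertex can only be $C$ or $D$. So $\tau$ fixes $C$ and $D$, and $Q'=\tau Q$, $P'=\tau P$.

It follows that a triple representing $B$, $C$ or $D$ is fixed by some $\theta=\gamma\tau$, with $\gamma\in G_0$, which moves a neighbour. As $\theta^2=\gamma^2$ lies in a trivial stabilizer, Lemma~\ref{descent} applies to these three vertices.

Now map the picture to $X$, keeping the names. The $\q$-neighbours of $x_0$ are the triples $(x_0,\Lambda^\tau,\Lambda_2)$, so all have class $P$. Thus $P\ne x_0$, because the graph at $\q$ is connected. The third neighbour of $P$ is a $\q$-neighbour of $(1+\xi)x_0$, so it is $P$ again. By Lemma~\ref{top}, $P$ has depth at least $10$. Then $B,C,D$ have depth at least $8$, hence exactly $10$ by Lemma~\ref{descent}. It follows that $Q$, and then $P$, has no neighbour of depth at most $9$. So both have depth $11$.

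A class of depth $10$ and weight $3$ has its parent as its only neighbour. So $B,C,D$ have weight $1$, and $V$ is the parent of $B$. The neighbour $A$ of $V$ has weight divisible by $3$, so it is the other child of $V$. This gives the lists of neighbours.

Since $B$ occurs once in the list of $P$, the stabilizer of $P$ fixes that neighbour, and $w_P=1$. Since $P$ occurs once in the list of $Q$, also $w_Q=1$. Symmetry of adjacency gives $P\ne\tau P$. Hence $Q\ne\tau Q$, and symmetry gives $C\ne D$. So $P$ and $Q$ have $\sigma$-orbits of length $8$, which are distinct because only $P$ has a loop. By the lists, $A,B,C,D$ then lie in four distinct orbits of length $4$. These exhaust the $16$ classes of depth $10$. All neighbours of all classes found so far are now accounted for, so by connectedness there are no other classes.
\end{proof}

\subsection*{An eigenform and its resolvents}

Put $a=\frac12(1+\sqrt5)$, so that $a^2=a+1$. By Proposition~\ref{bottom}, the function with values $a,-a,1,-1$ at $P,\tau P,Q,\tau Q$, and $0$ elsewhere, is an eigenfunction of $T_\p$ with eigenvalue $a$. Decomposing it, we find a real function $f$ on $X$ such that
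\[
T_\fl f=a_\fl f\ \text{ for all }\fl,\qquad a_\p=a,\qquad f(P)\ne f(\tau P).
\]
The $a_\fl$ are totally real algebraic integers. Write $b_j=a_{\sigma^j\q}$ for $j\in\Z/8\Z$. Proposition~\ref{bottom} gives $b_jf(x_0)=32f(\sigma^jP)$. So we may normalize $f(x_0)=32$, and then
\[
f(\sigma^jP)=b_j,\qquad b_0\ne b_4.
\]
The eight functions $f\circ\sigma^j$ therefore have distinct eigenvalue systems $(a_{\sigma^j\fl})_\fl$, and are orthogonal. For $\chi\in\{1,-1,i\}$, put
\[
f_\chi=\sum_j\chi^{-j}f\circ\sigma^j,\qquad r_\chi=f_\chi(P)=\sum_j\chi^{-j}b_j.
\]
The three functions $f_\chi$ have the same nonzero length.

\begin{prop}\label{resolvents}
For each $\chi\in\{1,-1,i\}$, the functions $g$ with $T_\p g=ag$ and $g\circ\sigma=\chi g$ form a line. Moreover,
\[
r_1=5+2a,\qquad r_{-1}^2=5(17-8a),\qquad |r_i|^2=(2+a)(7+3a)(17-8a).
\]
\end{prop}

\begin{proof}
Let $U$ be the parent of $V$. Let $g$ be such a function, and denote its value at a class by the name of the class. The eigenvalue equations at $A,V,B,P$ give in turn
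\[
A=3(a-1)V,\quad B=(3-2a)V-U,\quad 2P=(a-3)V-aU,\quad 2Q=(a-2)V+U.
\]
Those at $C,D,Q$ give $aC=C^*+2Q$, $aD=D^*+2Q$, and then
\begin{equation}\label{parents}
C^*+D^*=(3-a)V+(a-1)U.
\end{equation}
So if $g$ vanishes at depths $8$ and $9$, it vanishes at all greater depths. It then vanishes everywhere, as one sees by working back towards $x_0$ from each class to its parent.

The orbit of $V$ has length $4$, like that of $B$. Suppose for the moment that the other four classes of depth $9$ form one orbit, with a representative $W$ at whose parent $g$ takes the value $U$. Write the classes $C^*,D^*$ as $\sigma^cW,\sigma^dW$, and put $e=\chi^c+\chi^d$. The children of $W$ are $\sigma^{-c}C$ and $\sigma^{-d}D$, so \eqref{parents} and the equation at $W$ become
\begin{equation}\label{system}
eW=(3-a)V+(a-1)U,\qquad (a-1)W=aU+\bar e\,\bigl((a-2)V+U\bigr).
\end{equation}
If $U=0$, then $(a-1)(3-a)V=|e|^2(a-2)V$. As $1<a<2$, this forces $V=W=0$.

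Take $g=f_i$, which vanishes on every orbit of length less than $4$. If the four classes of depth $8$ were not a single orbit, $g$ would vanish on them. It would vanish at depth $9$ as well: by the last paragraph if the four classes considered there form one orbit, and by \eqref{parents} if they do not. This contradicts $f_i\ne0$. So depth $8$ is a single orbit, and the supposition above holds for every $g$, with $W$ the second child of $U$. Hence $g$ is determined by its value at $U$, which proves the first assertion.

We continue with $g=f_i$ in order to find $c$ and $d$. Let $x_n$, for $3\le n\le7$, be the ancestor of $U$ of depth $n$. Since $g$ vanishes at depth $6$, the equations at $x_7$ and $U$ give $V+W=(2-a)U$. Then \eqref{system} reads
\[
(e+3-a)V=\bigl((2-a)e+1-a\bigr)U,\qquad \bigl((2-a)\bar e+1-a\bigr)V=(\bar e+3-a)U.
\]
As $U\ne0$, we get $|e+3-a|^2=|(2-a)e+1-a|^2$, that is,
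\[
(4|e|^2-8)+a\,(4-3|e|^2-e-\bar e)=0.
\]
Since $e\in\Z[i]$, this gives $e=-1\pm i$. Exchanging $C,D$ and inverting $\sigma$ if necessary, we have $c=2$ and $d=1$.

The graph $X$ and the action of $\sigma$ are now known, and are shown in Table~\ref{table}. The table also gives a generator $g_\chi$ of each of the three lines. To check a row, add the values at the three neighbours and compare with $a$ times the entry. Summing squared absolute values against the masses, and writing $\mu=23+11a$, we find
\begin{gather*}
\|g_1\|^2=12120-3400a=40(17-8a)\mu,\\
\|g_{-1}\|^2=230+110a=10\mu,\qquad \|g_i\|^2=116-2a=2(3-a)\mu.
\end{gather*}
Now $f_1=g_1$, because $f_1(x_0)=256$, and so $r_1=5+2a$. Since the $f_\chi$ have equal lengths,
\[
|r_\chi|^2=|g_\chi(P)|^2\,\|g_1\|^2/\|g_\chi\|^2.
\]
The other two formulas follow from $g_{-1}(P)^2=\frac54$, $|g_i(P)|^2=\frac14(7+3a)$ and $(3-a)(2+a)=5$.
\end{proof}

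\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|l|c|c|c|}\hline
x&\text{mass}&\text{neighbours}&g_1(x)&g_{-1}(x)&g_i(x)\\\hline\hline
x_0&1/32&x_0,\ x_1,\ x_1&256&0&0\\
x_1&1/16&x_0,\ x_2,\ x_2&128(a-1)&0&0\\
x_2&1/8&x_1,\ s,\ x_3&-64&0&0\\
s&1/24&x_2,\ x_2,\ x_2&-192(a-1)&0&0\\
x_3&1/8&x_2,\ x_4,\ x_4&-64&0&0\\
x_4&1/4&x_3,\ x_5,\ \sigma x_5&-32(a-1)&0&0\\
x_5&1/2&x_4,\ x_6,\ x_6&16&8&0\\
x_6&1&x_5,\ x_7,\ \sigma^2x_7&24a-16&4a&0\\
x_7&2&x_6,\ U,\ U&4a+4&2a-2&2\\
U&4&x_7,\ V,\ W&10-8a&1-2a&a\\
V&4&U,\ A,\ B&-2-4a&1&ia\\
W&4&U,\ \sigma^2C,\ \sigma^3D&2a-10&-1-3a&a-1-ia\\\hline
A&4/3&V,\ V,\ V&-6-6a&3a-3&3i\\
B&4&V,\ P,\ \tau P&8a-8&2&-a+i(a-2)\\
C&4&\sigma^2W,\ Q,\ \tau Q&-4&-2-2a&(1+i)(a-1)\\
D&4&\sigma W,\ Q,\ \tau Q&-4&2&2\\
P&8&P,\ B,\ Q&5+2a&(2a-1)/2&-\bigl(a+1+i(2a-1)\bigr)/2\\
Q&8&P,\ C,\ D&5-3a&-(a+1)/2&\bigl(a-i(a-1)\bigr)/2\\\hline
\end{array}
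\]
\caption{\small The $\sigma$-orbits in $X$ and three eigenfunctions of $T_\p$, extended by $g_\chi(\sigma x)=\chi g_\chi(x)$. The mass of an orbit is its length divided by its weight.}
\label{table}
\end{table}

\subsection*{Reduction modulo 2}

Fix a prime $\lambda$ of $\overline\Q$ above $2$. From now on, a bar denotes reduction modulo $\lambda$, and $\fl$ runs over the odd primes of $F$.

\begin{prop}\label{modtwo}
\begin{enumerate}
\item[\rm(i)] For one choice of sign, $\bar a_{\sigma^{\pm2}\fl}=\bar a_\fl^{\,4}$ for all $\fl$.
\item[\rm(ii)] The $\bar a_\fl$ generate the field $\F_{2^8}$.
\item[\rm(iii)] No automorphism of $\F_{2^8}$ takes $\bar a_\fl$ to $\bar a_{\sigma\fl}$ for all $\fl$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\sum_jb_j=5+2a\equiv1\pmod\lambda$, we have $\bar b_j\ne\bar b_{j+4}$ for some $j$. So the eight systems $(a_{\sigma^j\fl})_\fl$ remain distinct modulo $\lambda$.

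Let $k=\Q(\sqrt5)$ and $\gamma\in\Gal(\overline\Q/k)$. The system $(\gamma a_\fl)_\fl$ belongs to an eigenfunction $f'$ with $T_\p f'=af'$, whose eight translates are again orthogonal. If it were not among the systems above, $f'_i$ would be nonzero and orthogonal to $f_i$, contrary to Proposition~\ref{resolvents}. Hence there is a homomorphism $n:\Gal(\overline\Q/k)\to\Z/8\Z$ with
\[
\gamma a_\fl=a_{\sigma^{n(\gamma)}\fl}.
\]
It is unramified at the real places, since the $a_\fl$ are totally real. It is unramified at $2$, since the reduced systems are distinct. The prime $2$ is inert in $k$, so (i) will follow if the character $\psi=i^{\,n}$ satisfies $\psi(\mathrm{Frob}_2)=-1$.

If $\gamma$ fixes $i$, then $\gamma r_i=\psi(\gamma)r_i$. Applying this to inertia, we see that $\psi$ can ramify only at the divisors of $|r_i|^2$. These are the primes
\[
(2+a),\quad(7+3a),\quad(17-8a),\qquad\text{of norms }5,\ 61,\ 89.
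\]
Similarly, $\psi^2$ is the character of $k(r_{-1})=k(\sqrt{17-8a})$. So on the local units, $\psi$ has order at most $2$ at the first two primes, and order exactly $4$ at the third.

Apply Artin reciprocity to $2a$, which is a uniformizer at $2$ and a unit elsewhere. Its residues at the three primes are $1$, $36$ and $-18$. The first two are squares. Modulo $89$, we have $2^{11}\equiv1$ and $\left(\frac3{89}\right)=-1$, so
\[
(-18)^{22}=2^{22}\,3^{44}\equiv-1\pmod{89}.
\]
Thus $-18$ is a square but not a fourth power. The three local factors are $1,1,-1$, so $\psi(\mathrm{Frob}_2)=-1$. This proves (i).

By (i), $\bar a_\fl^{16}=\bar a_{\tau\fl}$ and $\bar a_\fl^{256}=\bar a_\fl$. So all the $\bar a_\fl$ lie in $\F_{2^8}$, and some $\bar b_j$ lies outside $\F_{2^4}$. This proves (ii).

Finally, the numbers $b_0+b_2+b_4+b_6$ and $b_1+b_3+b_5+b_7$ have sum $5+2a$ and product $\frac14(r_1^2-r_{-1}^2)=16a-14$. Their reductions are therefore $0$ and $1$ in some order. No field automorphism takes one to the other, which proves (iii).
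\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Jacquet--Langlands~\cite{jl}, the eigenvalues of a non-constant eigenfunction on $X$ are those of a Hilbert cusp form over $F$ of level $1$ and parallel weight $2$. Our form is ordinary at $\lambda$, since $a_\p=a$ is a unit. To such a form, Wiles~\cite[Theorems 1 and 2]{wiles} attaches a two-dimensional $\lambda$-adic representation of $\Gal(\overline\Q/F)$ with the following properties. At each odd prime $\fl$ it is unramified, and Frobenius has trace $a_\fl$ and determinant $\mathrm N\fl$. On a decomposition group at $\p$ it has an unramified one-dimensional quotient, on which Frobenius acts by the unit root of $t^2-a_\p t+2$.

Let $\bar\rho$ be its semisimplified reduction. A semisimple representation over $\overline\F_2$ with finite image is defined over the field generated by its characteristic polynomials, so we obtain
\[
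\bar\rho:\Gal(\overline\Q/F)\longrightarrow\SL_2(\F_{2^8}).
\]
At $\p$, its composition factors are $\eta$ and $\eta^{-1}$, where $\eta$ is unramified and takes Frobenius to $\bar a$. Thus $\eta$ has order $3$.

By Dickson~\cite{dickson}, a finite subgroup of $\SL_2(\overline\F_2)$ acting semisimply is cyclic of odd order, dihedral of twice odd order, or conjugate to some $\SL_2(\F_{2^r})$. Suppose that the image of $\bar\rho$ is cyclic of odd order. Then $\bar\rho$ is unramified at $\p$, because the local units form a pro-$2$ group. Suppose that the image is dihedral. Then the decomposition group at $\p$, having a quotient of order $3$, maps into the rotation subgroup, so $\p$ splits in the quadratic subextension. Both cases contradict the narrow class number of $F$ being one. So the image is conjugate to some $\SL_2(\F_{2^r})$, and $r=8$ by Proposition~\ref{modtwo}(ii).

Let $E$ be the field cut out by $\bar\rho$. Extend $\sigma$ to $\overline\Q$ and put $E'=\sigma E$. By Proposition~\ref{modtwo}(i), Chebotarev and Brauer--Nesbitt, conjugation by $\sigma^2$ changes $\bar\rho$ only by an automorphism of $\F_{2^8}$. Hence $\sigma^2E=E$. So $E$ and $E'$ are Galois over $F^{\sigma^2}=\Q(\sqrt2)$, with group $\SL_2(\F_{2^8})\cdot4$, and $\sigma$ exchanges them.

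If $E=E'$, then $\bar\rho$ and its conjugate by $\sigma$ differ by an automorphism of $\SL_2(\F_{2^8})$. Every such automorphism is an inner automorphism composed with a field automorphism. Taking traces contradicts Proposition~\ref{modtwo}(iii).
\end{proof}

\begin{cor}
The field $K=EE'$ is a non-solvable Galois extension of $\Q$ in which no odd prime ramifies. Its group is $\SL_2(\F_{2^8})^2\cdot8$, of order $2^{19}(3\cdot5\cdot17\cdot257)^2$.
\end{cor}

\begin{proof}
The conjugates of $E$ over $\Q$ are $E$ and $E'$, so $K/\Q$ is Galois. No odd prime ramifies in $F/\Q$ or in $K/F$. As $\SL_2(\F_{2^8})$ is simple and $E\ne E'$, we have $E\cap E'=F$, and so $\Gal(K/F)=\SL_2(\F_{2^8})^2$.
\end{proof}

\begin{rem}\rm
These results agree with the machine computations. Table~\ref{table} describes $58$ classes, giving the $57$ cusp forms of~\cite{dembele}. The factors $17-8a$ and $\mu$ of $\|g_1\|^2$ have norms $89$ and $661$, which are the primes other than $5$ found in~\cite[\S7]{cd}.
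\end{rem}

\section{\bf A bound for the root discriminant}

For completeness, we recover the remaining assertions of~\cite{dembele}. The argument in this section is Demb\'el\'e's, shortened by a remark of Serre~\cite{serre-comp}, who also sharpens the bound.

\begin{prop}
The root discriminant of $K$ satisfies $\delta_K<2^{47/8}$. The field $K$ is totally complex, and $\p$ does ramify in $E$ and in $E'$.
\end{prop}

\begin{proof}
Let $M$ be a completion of $K$ above $2$, and let $L\subset M$ be the unramified cubic extension of $F_\p$. By the shape of $\bar\rho$ and of its conjugate at $\p$, the group $\Gal(M/L)$ is elementary abelian, say of order $2^h$. Moreover, a generator $\gamma$ of $\Gal(L/F_\p)$ acts on it with $1+\gamma+\gamma^2=0$. The same relation holds on the dual Kummer subgroup of $L^\times/L^{\times2}$. Its classes therefore have even valuation, and are represented by units. So every quadratic character of $\Gal(M/L)$ has conductor dividing $4$. Since $F$ has discriminant $2^{31}$, the conductor--discriminant formula gives
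\[
\delta_K\le2^{31/8}\cdot4^{\,1-2^{-h}}<2^{47/8}<59.
\]
By the unconditional bounds of Odlyzko~\cite{odlyzko}, a number field of degree at least $10^7$ has root discriminant greater than $22$, and greater than $60$ if it is totally real. So the Galois field $K$ is totally complex. Since $2^{31/8}<22$, the prime $\p$ ramifies in both $E$ and $E'$.
\end{proof}

\end{document}
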